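\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A Frobenius formula for multisingularity loci in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\CP{{\mathbb C}{\rm P}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cZ{{\mathcal Z}}
\def\ocH{{\overline{\mathcal H}}}
\def\ocM{{\overline{\mathcal M}}}
\def\ocX{{\overline{\mathcal X}}}
\def\p{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We compute, in every genus, the degrees of all monomials in $\psi$-classes on the closures of multisingularity loci in Hurwitz spaces. The answer is a deformation of the Frobenius formula for double Hurwitz numbers. It extends the genus~0 recursion of Kazarian, Lando and Zvonkine to all genera and solves it. When the function vanishes at all the marked points other than the poles, the answer is an explicit KP tau function. We show that the KP property fails without this restriction.
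\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Double Hurwitz numbers} can be read as degrees of \emph{multisingularity loci}, the loci of meromorphic functions whose zeros and poles have given orders. Kazarian, Lando and Zvonkine~\cite{KLZ} multiplied these loci by monomials in $\psi$-classes and gathered the degrees in a \emph{descendant Hurwitz potential}. Their main theorem is a recursion for this potential in genus~0. Higher genus, where the Hurwitz spaces are singular, was left open.

Here we compute the potential in all genera. As in~\cite{KLZ}, we use the fundamental classes of the closures of the loci, and we allow marked points at which the function does not vanish. The main result, Theorem~\ref{Thm:main}, expands the exponential of the potential in Schur polynomials. Each coefficient is found for all genera at once. We also obtain a determinantal formula and the KP property (Theorem~\ref{Thm:KP}), the recursion in all genera with its coefficients evaluated (Theorem~\ref{Thm:rec}), and a polynomial structure for the generating series (Theorem~\ref{Thm:alg}).

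The closest results in higher genus concern virtual classes. Buryak, Shadrin, Spitz and Zvonkine~\cite{BSSZ} evaluated top degree monomials in $\psi$-classes on double ramification cycles. Cavalieri, Markwig and Schmitt~\cite{CMS} expressed integrals that mix $\psi$-classes with branching conditions as sums over tropical covers. Okounkov and Pandharipande~\cite{OP} found an operator formula and the Toda equations for equivariant descendants of $\CP^1$. Virtual classes do not give the numbers we need: the two theories differ already in genus~1, see Section~\ref{Ssec:ex}.

Several of our tools are borrowed. The relation of Section~\ref{Sec:rel} uses the section $f^{(\lambda_1)}(x_1)$, as do Gathmann~\cite{Ga} and~\cite{KLZ}, and is an equivariant variant of the splitting formulas of Ionel~\cite{Io} and~\cite{BSSZ}. Separating positive from negative powers of a parameter is the Birkhoff factorization familiar from Givental's theory; for targets with two distinguished points, see Shadrin and Zvonkine~\cite{SZ}. Section~\ref{Sec:alg} adapts an argument of~\cite{OP}. Two further facts make the computation possible. The marked points that are not zeros act by central elements of the group algebra of the symmetric group, and the symmetry $f\mapsto af+b$ then determines all the unknown coefficients.

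\subsection{Double Hurwitz numbers}

We write the Schur polynomials $s_\mu(q)$ and the skew Schur polynomials $s_{\mu/\rho}(q)$ in terms of power sums $q_1,q_2,\dots$, see~\cite{Mac}. Thus
\begin{equation}\label{skew}
s_\rho(q)\,\exp\sum_{k\ge1}\frac{p_kq_k}{k}=\sum_{\mu\supset\rho}s_{\mu/\rho}(p)\,s_\mu(q).
\end{equation}
Let $w(\mu)$ be the sum of the contents $j-i$ of the boxes $(i,j)$ of $\mu$, and let $d_\mu=s_\mu(1,0,0,\dots)>0$.

Let $H(\beta;p,q)$ be the generating function of connected coverings of the sphere. A covering with profiles $\lambda$ over $0$ and $\kappa$ over $\infty$, and with $m$ further fixed simple branch points, contributes $\beta^mp_\lambda q_\kappa/(m!\,|{\rm Aut}|)$. The Frobenius formula~\cite{Ok} reads
\begin{equation}\label{Frob}
e^H=\sum_\mu e^{\beta w(\mu)}s_\mu(p)\,s_\mu(q).
\end{equation}

\subsection{Hurwitz spaces, strata and degrees}

Fix positive integers $\kappa=(k_1,\dots,k_n)$, $n\ge1$, with sum $K$. Let $\ocH_{g,r|\kappa}$ be the space of genus $g$ stable maps $f\colon C\to\CP^1$ whose fiber over $\infty$ consists of $n$ marked poles of orders $k_1,\dots,k_n$, with $r$ more marked points $x_1,\dots,x_r$. The class $\psi_i$ is the first Chern class of the cotangent line at $x_i$. We write $\psi^\nu=\psi_1^{\nu_1}\cdots\psi_r^{\nu_r}$.

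For $\lambda=(\lambda_1,\dots,\lambda_r)$, $\lambda_i\ge0$, the \emph{stratum} $\ocX_{g,\lambda}\subset\ocH_{g,r|\kappa}$ is the closure of the locus where $C$ is smooth and $f$ has order exactly $\lambda_i$ at $x_i$. The points with $\lambda_i=0$ are called \emph{free}. The stratum is empty or has pure dimension
$$N=2g-2+n+K+r-|\lambda|.$$
The group $\C^*$ rescales $f$. The \emph{zero section} consists of the maps whose finite branch points and values $f(x_i)$ are all equal to $0$. The quotient of its complement in the stratum by $\C^*$ is a compact Deligne--Mumford stack $P\ocX_{g,\lambda}$ carrying the class $\xi=c_1(\mathcal O(1))$. We put
$$\deg_\kappa\bigl(\psi^\nu[\ocX_{g,\lambda}]\bigr)=\int_{P\ocX_{g,\lambda}}\frac{\psi^\nu}{1-\xi}.$$
Two unstable cases in genus $0$ need a convention. For $r=0$, $\kappa=(1)$, the degree is $1$. For $r=n=1$ and $0\le a\le k$, we put
\begin{equation}\label{unstable}
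\deg_{(k)}\bigl(\psi_1^j[\ocX_{0,(a)}]\bigr)=\Bigl(-\frac1k\Bigr)^j\,\frac{k^{k-a-1}}{(k-a)!}.
\end{equation}
These are the values given by the initial conditions and the recursion of~\cite{KLZ}.

\begin{definition}
The \emph{descendant Hurwitz potential} is
$$X=\sum_{g,r\ge0}\,\sum_{n\ge1}\frac1{r!\,n!}\sum_{\lambda,\nu,\kappa}\beta^{N-|\nu|}\deg_\kappa\bigl(\psi^\nu[\ocX_{g,\lambda}]\bigr)\prod_{i=1}^rt_{\lambda_i,\nu_i}\prod_{j=1}^nq_{k_j}\in\Q((\beta))[[t,q]].$$
\end{definition}

The genus of a term is recovered from its exponent of $\beta$. The potential of~\cite{KLZ} is the part with $g=0$, $r\ge1$, taken at $\beta=1$.

\subsection{The formula}

For a series $A$, denote by $[A]_{\le0}$ and $[A]_{>0}$ its parts with nonpositive and with positive powers of $\beta$, and by $[A]_1$ the coefficient of $\beta$. Denote by $A^\circ$ the result of setting $t_{a,j}=0$ for all $a\ge1$. Introduce the sequence $R=(R_1,R_2,\dots)$ by
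$$R_k=\delta_{k,1}+\beta\,\delta_{k,2}+\sum_{a=0}^k\sum_{j\ge0}\frac{(-1)^j(k\beta)^{k-a-j}}{(k-a)!}\,t_{a,j}.$$

\begin{theorem}\label{Thm:main}
We have
\begin{equation}\label{main}
e^X=\sum_\mu b_\mu\,e^{\beta u_\mu}s_\mu(q),\qquad b_\mu\in\Q[\beta^{-1}][[t]],\quad u_\mu\in\Q[[t_{0,0},t_{0,1},\dots]],
\end{equation}
where $b_\emptyset=1$, $u_\emptyset=0$, and the other terms are as follows. For $\mu\ne\emptyset$ put
$$A_\mu=-\sum_{\rho\subsetneq\mu}b_\rho\,e^{\beta u_\rho}s_{\mu/\rho}(-R).$$
Then $u_\mu$ is the unique power series solution of the equation $[e^{-\beta u}A_\mu^\circ]_1=0$, its constant term is $w(\mu)$, and
$$b_\mu=[e^{-\beta u_\mu}A_\mu]_{\le0}.$$
\end{theorem}

Without free points there is no equation to solve, and the induction on $\mu$ can be carried out in closed form. For integers $i<j$ put
\begin{gather*}
M_{ij}=s_{(j-i)}(R)\,e^{-\beta(j-i)(i+j+1)/2},\\
B_{ij}=\sum_{i=i_0<\dots<i_l=j}(-1)^{l-1}\Bigl[\bigl[\cdots\bigl[[M_{i_0i_1}]_{>0}M_{i_1i_2}\bigr]_{>0}\cdots\bigr]_{>0}M_{i_{l-1}i_l}\Bigr]_{\le0}.
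\end{gather*}
The term with $l=1$ is $[M_{ij}]_{\le0}$. Complete $M$ and $B$ to upper triangular matrices with unit diagonal.

\begin{theorem}\label{Thm:KP}
{\bf a)} If $t_{0,j}=0$ for all $j$, then
$$e^X=\sum_\mu e^{\beta w(\mu)}\det\bigl(B_{-i,\,\mu_j-j}\bigr)_{i,j=1}^{\ell(\mu)}\,s_\mu(q).$$
This is a tau function of the KP hierarchy in the times $q_k/k$, identically in $\beta$ and in the remaining variables $t_{a,j}$.

{\bf b)} If all the $t$-variables except $t_{0,6}$ are set to zero, then $e^X$ is not a tau function.
\end{theorem}

\subsection{The recursion}

Put
\begin{equation}\label{Psi}
\Psi(t,q)=-\sum_{\mu\ne\emptyset}[e^{-\beta u_\mu}A_\mu]_1\,s_\mu(q).
\end{equation}
For a series $G(t,q)$, let $\widehat G$ be the operator obtained by replacing $q_k$ with $k\,\p/\p t_{k,0}$, all derivatives being written on the right.

\begin{theorem}\label{Thm:rec}
For all $a,j\ge0$ we have
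$$\frac{\p X}{\p t_{a+1,j}}=\frac1\beta\frac{\p X}{\p t_{a,j}}+a\,\frac{\p X}{\p t_{a,j+1}}-e^{-X}\,\widehat{\Psi_{a,j}}\,e^X,\qquad\text{where }\Psi_{a,j}=\frac{\p\Psi}{\p t_{a,j}}.$$
\end{theorem}

We will see that $\Psi$ is the generating function of the top degree integrals $\int_{P\ocX_{g,\lambda}}\psi^\nu$ with $2g-2+n+r>0$. In genus~0 these vanish for dimension reasons unless $|\lambda|=K$, and then they equal $\int_{\ocM_{0,r+n}}\psi^\nu$. Hence the genus~0 part of Theorem~\ref{Thm:rec} is the main theorem of~\cite{KLZ}.

In~\cite{KLZ} the recursion is used to show that, for $g=0$, the series
$$x_{g,\lambda,\nu}(q)=\sum_{n\ge1}\frac1{n!}\sum_\kappa\deg_\kappa\bigl(\psi^\nu[\ocX_{g,\lambda}]\bigr)\,q_{k_1}\cdots q_{k_n}$$
are polynomials in
$$z_{d,r}(q)=\sum_{n\ge1}\frac1{n!}\binom{n+r-3}{d}\sum_\kappa K^{n+r-3-d}\prod_{i=1}^n\frac{k_i^{k_i}}{k_i!}\,q_{k_i}.$$
One more generator suffices for all genera.

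\begin{theorem}\label{Thm:alg}
Every series $x_{g,\lambda,\nu}$ with nonempty $\lambda$ belongs to the $\Q$-algebra $\cA$ generated by the $z_{d,r}$, $d\ge0$, $r\ge1$, and by $(1+z_{0,3})^{-1}$.
\end{theorem}

For statements of this kind about Hurwitz series in one variable, see Zvonkine~\cite{Zv} and Li~\cite{Li}.

\subsection{Examples}\label{Ssec:ex}

The terms linear in $t$ are sums over border strips.

\begin{proposition}\label{Prop:one}
Let $\rho$ run over the partitions such that $\mu/\rho$ is a border strip. Let $k$ be the number of its boxes, $c$ their mean content, and $h+1$ the number of its rows. At $t=0$ we have
\begin{align*}
\sum_{j\ge0}z^j\frac{\p b_\mu}{\p t_{a,j}}&=\sum_{\rho:\ k\ge a}(-1)^hd_\rho\,\frac{(-z)^{k-a}}{(k-a)!}\,\frac{e^{cz}}{k+z/\beta}\qquad(a\ge1),\\
\sum_{j\ge0}z^j\frac{\p u_\mu}{\p t_{0,j}}&=\sum_{\rho}(-1)^h\frac{d_\rho}{d_\mu}\,\frac{(-z)^{k-1}}{k!}\,e^{cz}.
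\end{align*}
\end{proposition}

For functions with one double pole and one marked simple zero, this gives
$$\sum_{g,j}\beta^{2g+1-j}z^j\deg_{(2)}\bigl(\psi_1^j[\ocX_{g,(1)}]\bigr)=\beta\,\frac{\sinh(\beta+z)}{\beta+z}-\beta z\,\frac{\cosh(\beta+z/2)}{2\beta+z}.$$
The genus~1 part is $\beta^3/6+\beta^2z/12+\beta z^2/24$. Its last coefficient is $\int_{\ocM_{1,2}}\psi_1^2$, as it must be, since the function is proportional to $\wp-\wp(x_1)$. By Theorem~\ref{Thm:rec}, the degree of $\psi_1^2[\ocX_{1,(0)}]$ is also $1/24$. The virtual class would give $2\int_{\ocM_{1,2}}\psi_1^2=1/12$. Thus in higher genus the initial conditions of the recursion are not the Hodge integrals suggested by~\cite{ELSV}.

For $\mu=(1)$ the equation of Theorem~\ref{Thm:main} is the usual genus~0 string equation $u=\sum_jt_{0,j}u^j/j!$. For $\mu=(2)$, if only $t=t_{0,2}$ is nonzero, it is
$$1-\Bigl(1+\frac t2\Bigr)u+tu^2-\frac{t^2}6u^3=0,\qquad u_{(2)}=1+\frac t2+\frac{7t^2}{12}+\cdots.$$

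\section{Degrees of strata as equivariant integrals}

\subsection{Admissible coverings}\label{Ssec:adm}

Call $\lambda$ \emph{complete} if $|\lambda|=K$, that is, if all zeros are marked. By the Riemann existence theorem, a generic function in any stratum has simple unmarked zeros. Its finite nonzero branch points are simple, and these branch points and the values at the free points are pairwise distinct. In particular, for $e=K-|\lambda|$ the forgetful map $\ocX_{g,(\lambda,1^e)}\to\ocX_{g,\lambda}$ has degree $e!$.

Let $\lambda$ be complete. The $m$ simple branch points and the values at the free points form $N$ points of $\C^*$. Let $\cF_N$ be the Fulton--MacPherson space~\cite{FM} of $N+1$ numbered points of $\C$, one of which is fixed at $0$. It is smooth, and proper over $\C^N$. Its points represent a parametrized \emph{main component} $\CP^1$ with trees of bubbles attached at finite points.

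Let $\cB\to\cF_N$ be the normalized space of admissible coverings of these curves, with the prescribed profiles and with a marked preimage for each free point. The stack $\cB$ is smooth, and it is finite and flat over $\cF_N$, see~\cite{ACV}. At a node where the covering has degree $\sigma$, the smoothing parameters $\theta$ of the source and $\zeta$ of the target satisfy
\begin{equation}\label{node}
\theta^\sigma=\zeta.
\end{equation}
Contracting the bubbles and stabilizing gives a proper $\C^*$-equivariant map $\cB\to\ocX_{g,\lambda}$ of degree $m!$. All multiplicities will be computed on $\cB$, so the singularities of the Hurwitz space play no role.

\subsection{The lowest powers of $\beta$}

Suppose that a $\C^*$-stack $\mathcal Y$ has a proper equivariant map $\Lambda$ to a vector space $V$ with positive weights. Let $\xi$ be the equivariant parameter and put $\beta=1/\xi$. The integral of an equivariant class, defined by localization~\cite{EG}, is
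$$\int_{\mathcal Y}\alpha=\frac{\Lambda_*(\alpha\frown[\mathcal Y])}{c_{\rm top}(V)}\in\Q[\beta^{\pm1}],$$
where the equivariant Chow group of $V$ is identified with $\Q[\xi]$. It does not depend on $\Lambda$, commutes with proper push-forward, and is multiplicative on products. For a stratum, take as $\Lambda$ the finite part of the branch divisor~\cite{FP} together with the values $f(x_i)$. This map is proper by Section~\ref{Ssec:adm}, and $\Lambda^{-1}(0)$ is the zero section.

\begin{lemma}\label{Lem:low}
We have $\int_{\ocX_{g,\lambda}}\psi^\nu=\beta^{N-|\nu|}\deg_\kappa(\psi^\nu[\ocX_{g,\lambda}])$. Moreover, for $U=\sum_kR_kq_k/k$,
\begin{equation}\label{low}
X=U+O(\beta),\qquad X^\circ=U^\circ+O(\beta^2).
\end{equation}
\end{lemma}

\begin{proof}
If $|\nu|<N$, the first claim follows by restricting $\Lambda_*(\psi^\nu\frown[\ocX_{g,\lambda}])$ to $V\setminus0$, because $\int_{PV}\xi^{\dim V-1}$ is the inverse of the product of the weights.

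Suppose $2g-2+n+r>0$. Every component on which $f$ is nonconstant has a marked pole, so a component containing $x_i$ survives the stabilization of the curve. Hence the cotangent lines are equivariantly pulled back from $\ocM_{g,r+n}$, where the action is trivial. The substitution $f\mapsto af$ does not change the pointed curve, which has finitely many automorphisms. Therefore the image of the stratum in $\ocM_{g,r+n}$ has dimension at most $N-1$. If all the $x_i$ are free, the substitutions $f\mapsto af+b$ lower this bound to $N-2$. When $|\nu|$ exceeds the bound, $\psi^\nu$ is a combination of products of divisors whose intersection misses the image, so $\psi^\nu\frown[\ocX_{g,\lambda}]=0$ equivariantly. This proves the first claim in the stable range, and shows that the stable terms are $O(\beta)$ in $X$ and $O(\beta^2)$ in $X^\circ$.

The unstable terms with $r=0$ have $N=n+K-2$ and contribute $q_1+\beta q_2/2+O(\beta^2)$. For $g=0$, $r=n=1$, the stratum $\ocX_{0,(a)}$ is the quotient by $\Z/k\Z$ of the space of polynomials $z^k+c_1z^{k-1}+\dots+c_{k-a}z^a$, with $x_1=0$. The coordinate $c_i$ has weight $i/k$, and $\psi_1=-\xi/k$. This gives~\eqref{unstable} and the remaining terms of~$U$.
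\end{proof}

\section{From two relations to the recursion}\label{Sec:rel}

\subsection{The relations}

In this section source curves may be disconnected, provided each connected component has a pole. We then fix the Euler characteristic and omit it from the notation. The strata are unions of products of connected ones, so their generating function is $e^X$.

Let $\lambda$ be complete. Choose $h\ge0$, a subset $J\subset\{1,\dots,r\}$ and positive integers $\sigma=(\sigma_1,\dots,\sigma_\ell)$, $\ell\ge1$, with $|\sigma|=|\lambda_J|$ and $2h-2+|J|+\ell>0$. Denote by $\Delta(h,J,\sigma)$ the push-forward of
$$[P\ocX_{h,\lambda_J}]\times[\ocX_{(\lambda_{J^c},\sigma)}]$$
under the following gluing. The first factor parametrizes functions with poles of orders $\sigma$ on connected curves. Its stabilized source curve is attached, as a contracted component, to the $\ell$ additional marked zeros of a function from the second factor.

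\begin{proposition}\label{Prop:rel}
The following equivariant relations hold for complete $\lambda$.

{\bf a)} We have
$$(\xi+\lambda_1\psi_1)[\ocX_\lambda]=\sum_{h,\ J\ni1,\ \sigma}\frac{\sigma_1\cdots\sigma_\ell}{\ell!}\,\Delta(h,J,\sigma).$$

{\bf b)} Let $S_0\not\ni1$ be a set of marked simple zeros, and let $\bar\psi_1$ be the pull-back of $\psi_1$ under the map that forgets them. Then
$$(\psi_1-\bar\psi_1)[\ocX_\lambda]=\sum_{\emptyset\ne S\subset S_0}\Delta\bigl(0,\{1\}\cup S,(\lambda_1+|S|)\bigr).$$
\end{proposition}

\begin{proof}
At a generic point of a boundary divisor of $\cF_N$ the target has one bubble. Call the divisor \emph{special} if the marked point $0$ lies on the bubble. The degeneration formula for admissible coverings~\cite{Io,Ca} states that the pull-back of a special divisor is the image of
$$\sum_\sigma\frac{\sigma_1\cdots\sigma_\ell}{\ell!}\,[\cB'_\sigma]\times[\cB''_\sigma].$$
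Here the factors parametrize possibly disconnected coverings of the bubble and of the main component, with $\ell$ numbered points of orders $\sigma_i$ over the node.

A connected component over the bubble is \emph{trivial} if it is a covering $z\mapsto z^k$ with no free point. In the stable map, a trivial component disappears and its marked zero takes the place of the node. The other components are stable pointed curves and become contracted components. There is at least one of them.

If there are two or more, rescaling the function on just one of them moves the point of $\cB$ but not the stable map. Such a term pushes forward to zero. In the remaining terms, the automorphisms of each trivial component cancel its factor $\sigma_i$. The $\binom m{m'}$ choices of $m'$ branch points on the bubble turn $1/m!$ into $1/(m'!\,(m-m')!)$. So, after push-forward and division by $m!$, the sum of the special divisors gives each $\Delta(h,J,\sigma)$ with the coefficient $\sigma_1\cdots\sigma_\ell/\ell!$.

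{\bf a)} The derivative $f^{(\lambda_1)}(x_1)$ is an invariant section over $\cB$ of a line bundle with first Chern class $\xi+\lambda_1\psi_1$. It is nonzero in the interior and at the generic points over nonspecial divisors. Over a special divisor it is generically nonzero if $x_1$ lies over the main component or on a trivial component. If $x_1$ lies on a nontrivial component over the bubble, then $f=\zeta\tilde f$ near $x_1$, where $\tilde f$ is the map to the bubble and has order exactly $\lambda_1$ at $x_1$. The section then vanishes to the same order as the equation $\zeta$ of the special divisor. This proves~(a).

{\bf b)} The differential of the forgetful contraction at $x_1$ is a section of a line bundle with first Chern class $\psi_1-\bar\psi_1$. It vanishes when the component of $x_1$ becomes unstable. At a generic boundary point of $\cB$, this requires the divisor to be special and the component to be rational, with one node and with marked points $\{1\}\cup S$, where $\emptyset\ne S\subset S_0$. If the node is $vv'=\theta$, the contraction is $v'\mapsto\theta/v'$, so the section vanishes to the same order as $\theta$. By~\eqref{node}, this cancels the coefficient $\sigma_1=\lambda_1+|S|$ found above.
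\end{proof}

\subsection{Forgetting simple zeros}

Let $Y(T,q)$ be the part of $X$ coming from complete $\lambda$, written in new variables $T_{a,j}$.

\begin{lemma}\label{Lem:change}
We have $X(t,q)=Y(T,q)$, where
$$T_{a,j}=\delta_{a,1}\delta_{j,0}+\sum_{c=0}^a\frac{(-1)^c}{c!}\,t_{a-c,j+c}.$$
\end{lemma}

\begin{proof}
Let $e=K-|\lambda|$, and let bars refer to forgetting the last $e$ points of $\ocX_{(\lambda,1^e)}$. Then $\int_{\ocX_\lambda}\psi^\nu=\frac1{e!}\int_{\ocX_{(\lambda,1^e)}}\bar\psi^\nu$. Fix $\lambda_2,\dots,\lambda_r$ and a monomial $\alpha$ in $\psi_2,\bar\psi_2,\dots,\psi_r,\bar\psi_r$. Put
$$\langle\lambda_1;i,j\rangle=\frac1{e!}\int_{\ocX_{(\lambda,1^e)}}\psi_1^i\,\bar\psi_1^j\,\alpha,$$
with the value $0$ if $e<0$. On a term of Proposition~\ref{Prop:rel}(b), the class $\psi_1$ comes from the contracted component, while $\bar\psi_1$ and $\alpha$ come from the second factor. Since $\int_{\ocM_{0,|S|+2}}\psi_1^i=\delta_{|S|,i+1}$, we get
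$$\langle a;i+1,j\rangle-\langle a;i,j+1\rangle=\frac1{(i+1)!}\langle a+i+1;0,j\rangle.$$
Summing with $i+j$ fixed, and then inverting, we find
$$\langle a;j,0\rangle=\sum_{c=0}^j\frac1{c!}\langle a+c;0,j-c\rangle,\qquad\langle a;0,j\rangle=\sum_{c=0}^j\frac{(-1)^c}{c!}\langle a+c;j-c,0\rangle.$$
Apply the second identity at each of the $r$ points. This gives the linear part of the substitution. The sum over the number $e$ of additional simple zeros, with weight $1/e!$, shifts $T_{1,0}$ by $1$.
\end{proof}

\subsection{The differential equations}\label{Ssec:PDE}

Let $\Phi=[Y]_1$ and $\Phi_{a,j}=\p\Phi/\p T_{a,j}$. The coefficients of $\Phi$ are the top degree integrals of $\psi$-classes over the first factors of the cycles $\Delta(h,J,\sigma)$. Multiply Proposition~\ref{Prop:rel}(a) by a monomial in $\psi$-classes and integrate. The classes $\psi_i$ with $i\in J$ come from the first factor, on which $\C^*$ acts trivially, and the others come from the second factor. We obtain
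\begin{equation}\label{recT}
\Bigl(\frac1\beta\frac{\p}{\p T_{a,j}}+a\frac{\p}{\p T_{a,j+1}}\Bigr)e^Y=\widehat{\Phi_{a,j}}\,e^Y\qquad(a,j\ge0).
\end{equation}
The hat means the same in both sets of variables. Indeed, $\p/\p t_{k,0}=\p/\p T_{k,0}$ is the case $j=0$ of
$$\frac\p{\p t_{a,j}}=\sum_{c=0}^j\frac{(-1)^c}{c!}\frac\p{\p T_{a+c,j-c}}.$$
Take the same linear combination of the equations~\eqref{recT}, and use
$$\sum_{c=0}^j\frac{(-1)^c}{c!}(a+c)\frac\p{\p T_{a+c,j+1-c}}=a\frac\p{\p t_{a,j+1}}-\frac\p{\p t_{a+1,j}}+\frac{(-1)^j}{(j+1)!}\,\widehat{q_{a+j+1}}.$$
The last term is the hat of $\p[U]_1/\p t_{a,j}$. This proves the equation of Theorem~\ref{Thm:rec} with $[X-U]_1$ in place of $\Psi$. The two series are identified in Section~\ref{Ssec:main}.

\section{From the recursion to the Frobenius formula}

\subsection{Free points act by central elements}

Let $Y_0$ and $\Phi_0$ be the restrictions of $Y$ and $\Phi$ to $T_{a,j}=0$ for $a,j\ge1$. Write $p_a=T_{a,0}$ for $a\ge1$, and note that $T_{0,j}=t_{0,j}$.

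\begin{proposition}\label{Prop:free}
There are series $u_\mu\in\Q[[t_{0,0},t_{0,1},\dots]]$ with constant terms $w(\mu)$ such that
$$e^{Y_0}=\sum_\mu e^{\beta u_\mu}s_\mu(p)\,s_\mu(q).$$
\end{proposition}

\begin{proof}
When all $t_{0,j}$ vanish we have $Y_0=H$, because the degree of $\cB\to\C^m$ is the Hurwitz number. Equation~\eqref{recT} with $a=0$ gives
$$\frac{\p e^{Y_0}}{\p t_{0,j}}=\beta\,\frac{\p\widehat{\Phi_0}}{\p t_{0,j}}\,e^{Y_0}.$$
By~\eqref{Frob}, it therefore suffices to show that the $s_\mu(p)$ are eigenvectors of $\widehat{\Phi_0}$, and to call the eigenvalues $u_\mu$. Equivalently, we must show that
\begin{equation}\label{kernel}
\widehat{\Phi_0}\,e^{\sum p_kq_k/k}=\Phi_0\,e^{\sum p_kq_k/k}
\end{equation}
is a combination of the products $s_\mu(p)s_\mu(q)$.

Let $\pi\colon\cB'\to\ocM_{0,N+2}$, $N\ge1$, be the space of possibly disconnected admissible coverings of an unparametrized target. The target is marked by $0$, $\infty$, the $m$ simple branch points and the images $y_i$ of the free points $x_i$. The series~\eqref{kernel} is the generating function of the integrals $\frac1{m!}\int_{\cB'}\prod\psi_i^{\nu_i}$, where the product is over the free points and the classes come from the stabilized connected components of the source. Indeed, the exponential counts trivial components, and coverings with two nontrivial components contribute zero, as before.

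For a subset $I$ of at least two of the $N$ points, let $D_I\subset\ocM_{0,N+2}$ be the divisor separating $I$ from the other marked points, including $0$ and $\infty$. On a nearby smooth target, the vanishing cycle bounds a disc containing $I$. Define a locally constant function $\varepsilon_{i,I}$ on $\pi^{-1}(D_I)$ as follows. If $x_i$ lies on a component of the preimage of this disc which is itself a disc, has degree $\sigma$ and contains no other free point, put $\varepsilon_{i,I}=1/\sigma$. Otherwise put $\varepsilon_{i,I}=0$. We claim that
\begin{equation}\label{psifree}
\psi_i=\pi^*\psi_{y_i}-\sum_I\varepsilon_{i,I}\,\pi^*D_I.
\end{equation}
The covering is unramified at $x_i$, so $\pi^*\psi_{y_i}$ is the cotangent class before stabilization. At a generic boundary point, a component that contains $x_i$ and a zero or a pole survives the stabilization. So the component of $x_i$ is contracted exactly in the cases with $\varepsilon_{i,I}\ne0$. The multiplicity is found from~\eqref{node}, as in Proposition~\ref{Prop:rel}(b). This proves~\eqref{psifree}.

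Substitute~\eqref{psifree} into the integral and expand. Each term has the form $\pi^*\gamma\cdot\prod_l\varepsilon_{i_l,I_l}\pi^*D_{I_l}$, where $\gamma$ is a monomial in the $\psi$-classes of the target. The product $\gamma\prod D_{I_l}$ is a zero-cycle class on $\bigcap D_{I_l}$, which is empty or connected. Since $\pi$ is finite and flat, the term equals the degree of this zero-cycle times a weighted count of the coverings of one smooth target near $\bigcap D_{I_l}$. The weight of a covering is $\prod_l\varepsilon_{i_l,I_l}/|{\rm Aut}|$.

The discs attached to the sets $I_l$ are nested or disjoint, and they avoid $0$ and $\infty$. Enclose them, and all $N$ points, in a single disc that avoids $0$ and $\infty$. The number $\prod_l\varepsilon_{i_l,I_l}$ depends only on the covering of this disc. Number the $K$ sheets over a point of its boundary, and sum the boundary monodromy over all coverings of the disc, with coefficients $\prod_l\varepsilon_{i_l,I_l}$. The result $\sum_\tau C(\tau)\tau\in\Q[S_K]$ is central, since the coefficients do not depend on the numbering. Up to a constant factor, the contribution of our term to~\eqref{kernel} in degree $K$ is
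$$\frac1{K!}\sum_{\omega,\tau\in S_K}C(\tau)\,p_{{\rm type}(\omega)}\,q_{{\rm type}(\omega\tau)}.$$
By the orthogonality of characters, this is a combination of the $s_\mu(p)s_\mu(q)$.
\end{proof}

\subsection{Proof of Theorems~\ref{Thm:main} and~\ref{Thm:rec}}\label{Ssec:main}

Take the $u_\mu$ from Proposition~\ref{Prop:free} and define $b_\mu$ by $e^Y=\sum b_\mu e^{\beta u_\mu}s_\mu(q)$. We first show that $b_\mu$ contains no positive powers of $\beta$.

For $a\ge1$, equation~\eqref{recT} involves neither $q$ nor derivatives in the variables $T_{0,j}$. Hence
$$a\,\frac{\p b_\mu}{\p T_{a,j+1}}=-\frac1\beta\frac{\p b_\mu}{\p T_{a,j}}+\widehat{\Phi_{a,j}}\,b_\mu\qquad(a\ge1).$$
Define the height of a monomial as the sum of the indices $j$ over its factors $T_{a,j}$ with $a\ge1$. The part of $b_\mu$ of height $0$ is $s_\mu(p)$. The equation expresses any coefficient of positive height as a finite $\Q[\beta^{-1}]$-linear combination of coefficients of smaller height. Thus $b_\mu\in\Q[\beta^{-1}][[T]]$. Since $b_\mu$ has degree at most $|\mu|$ in $T_{1,0}$, this property survives the substitution of Lemma~\ref{Lem:change}. We have proved~\eqref{main}.

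Now write $e^{X-U}=\sum_\mu n_\mu s_\mu(q)$. For $\mu\ne\emptyset$, identity~\eqref{skew} gives $n_\mu=b_\mu e^{\beta u_\mu}-A_\mu$, that is,
\begin{equation}\label{split}
e^{-\beta u_\mu}A_\mu=b_\mu-e^{-\beta u_\mu}n_\mu.
\end{equation}
By~\eqref{low}, $n_\mu=O(\beta)$ and $n_\mu^\circ=O(\beta^2)$. Therefore
$$b_\mu=[e^{-\beta u_\mu}A_\mu]_{\le0},\qquad[e^{-\beta u_\mu}A_\mu^\circ]_1=0.$$

It remains to check that the last equation has only one solution. At $t=0$, formula~\eqref{Frob} gives $A_\mu=d_\mu e^{\beta w(\mu)}+O(\beta^2)$, so the equation becomes $d_\mu(w(\mu)-u)=0$. In each positive degree in $t$, the part of $u$ of that degree enters the equation with the nonzero factor $-d_\mu$, and is determined by the parts of lower degree. This proves Theorem~\ref{Thm:main}.

Finally, the coefficient of $\beta$ in~\eqref{split} shows that the series~\eqref{Psi} equals $\sum_\mu[n_\mu]_1s_\mu(q)=[X-U]_1$. Together with Section~\ref{Ssec:PDE}, this proves Theorem~\ref{Thm:rec}.\qed

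\subsection{Proof of Proposition~\ref{Prop:one}}

Let $\p=\p/\p t_{a,j}$, evaluated at $t=0$. At this point $e^X=\sum d_\rho e^{\beta w(\rho)}s_\rho(q)$ has no negative powers of $\beta$. By~\eqref{low}, $\p e^X=(\p U)e^X+O(\beta)$, and the error is $O(\beta^2)$ if $a=0$. The Murnaghan--Nakayama rule now gives, up to the same error,
$$\p b_\mu+\beta\,d_\mu\,\p u_\mu\equiv\sum_{\rho:\ k\ge a}(-1)^h\,\frac{d_\rho}k\,\frac{(-y)^{k-a}}{(k-a)!}\,y^{-j}e^{cy}\Big|_{y=-k\beta}.$$
For $a=0$, take the coefficient of $\beta$. For $a\ge1$, take the nonpositive part and use the identity $\sum_jz^j[y^{-j}\varphi(y)]_{\le0}=\varphi(z)/(1-z/y)$, valid for any power series $\varphi$.\qed

\section{Determinants and the KP hierarchy}

\begin{proof}[Proof of Theorem~\ref{Thm:KP}]
{\bf a)} Here $u_\mu=w(\mu)$. Let $L$ be the upper unitriangular matrix defined, by induction on the distance to the diagonal, by $L=1-[L(M-1)]_{>0}$. Then $LM=1+[L(M-1)]_{\le0}$, and iterating the definition of $L$ shows that $LM=B$. We have $L=1+O(\beta)$, while $B$ has no positive powers of $\beta$.

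For an upper unitriangular matrix $C$ put $C_{\rho\mu}=\det(C_{\rho_i-i,\,\mu_j-j})$, where the determinant has any size at least $\max(\ell(\rho),\ell(\mu))$. These minors vanish unless $\rho\subset\mu$. Put $\epsilon_j=j(j+1)/2$. Then $M_{ij}=s_{(j-i)}(R)\,e^{\beta(\epsilon_i-\epsilon_j)}$ and $w(\mu)=\sum_i(\epsilon_{\mu_i-i}-\epsilon_{-i})$. So the Jacobi--Trudi formula gives
$$M_{\rho\mu}=s_{\mu/\rho}(R)\,e^{\beta(w(\rho)-w(\mu))}.$$
By the Cauchy--Binet formula and~\eqref{skew},
$$\sum_\mu B_{\emptyset\mu}\,e^{\beta w(\mu)}s_\mu(q)=e^U\sum_\rho L_{\emptyset\rho}\,e^{\beta w(\rho)}s_\rho(q)=e^U\bigl(1+O(\beta)\bigr).$$
As in~\eqref{split}, this property and the absence of positive powers of $\beta$ determine the $B_{\emptyset\mu}$ inductively. Hence $B_{\emptyset\mu}=b_\mu$.

A series is a KP tau function if and only if its Schur coefficients satisfy the Pl\"ucker relations, see~\cite{MJD}. The coefficients $e^{\beta w(\mu)}B_{\emptyset\mu}$ do, being the maximal minors of the matrix $\bigl(e^{\beta(\epsilon_j-\epsilon_i)}B_{ij}\bigr)_{i<0,\,j\in\Z}$.

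{\bf b)} Put $t=t_{0,6}$. The first Pl\"ucker relation would read
\begin{equation}\label{Pl}
b_{(2,2)}e^{\beta u_{(2,2)}}-b_{(1)}b_{(2,1)}e^{\beta(u_{(1)}+u_{(2,1)})}+b_{(2)}b_{(1,1)}e^{\beta(u_{(2)}+u_{(1,1)})}=0.
\end{equation}
The three exponents vanish at $t=0$. Let $\alpha_1\beta t$, $\alpha_2\beta t$, $\alpha_3\beta t$ be their linear parts. The $b_\mu$ have no positive powers of $\beta$ and equal $d_\mu$ at $t=0$. So, keeping only the powers of $x=\beta t$ in~\eqref{Pl}, we would get
$$\tfrac1{12}e^{\alpha_1x}-\tfrac13e^{\alpha_2x}+\tfrac14e^{\alpha_3x}=0,$$
which forces $\alpha_1=\alpha_2=\alpha_3$. Denote by $E_\mu(z)$ the second series of Proposition~\ref{Prop:one}. We have
\begin{gather*}
E_{(1)}=1,\qquad E_{(2,1)}=3\cosh z-z^2/2,\\
E_{(2)}(z)=E_{(1,1)}(-z)=2e^z-ze^{z/2}.
\end{gather*}
Therefore
$$E_{(2)}+E_{(1,1)}-E_{(1)}-E_{(2,1)}=\tfrac12\bigl(2\sinh(z/2)-z\bigr)^2=\frac{z^6}{1152}+\cdots.$$
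Thus $\alpha_3-\alpha_2=1/1152$, and~\eqref{Pl} fails.
\end{proof}

\section{The algebra of generating series}\label{Sec:alg}

We prove Theorem~\ref{Thm:alg} in three steps. Let $H^{(g)}(p;q)$ be the genus $g$ part of $H$ at $\beta=1$, and put $H_g(q)=H^{(g)}(1,0,0,\dots;q)$.

\subsection{Single Hurwitz numbers}

Define series $\phi_i$ by the equations $\phi_i=\sum_k\frac{k^{k+i}}{k!}q_ke^{k\phi_0}$, $i\ge0$. We use the following known results, see~\cite{GJ,GJV}:
$$H_0=z_{0,0},\qquad H_1=-\tfrac1{24}\bigl(\log(1-\phi_1)+\phi_0\bigr),$$
and $H_g$ is a polynomial in $(1-\phi_1)^{-1},\phi_2,\phi_3,\dots$ for $g\ge2$.

Lagrange inversion gives $\phi_0=z_{0,2}$. The operator $D=\sum kq_k\,\p/\p q_k$ satisfies $Dz_{0,r}=z_{0,r+1}$ and $D\phi_i=(1+z_{0,3})\phi_{i+1}$. It follows that $(1-\phi_1)^{-1}=1+z_{0,3}$ and that all the $\phi_i$ lie in $\cA$.

Put $\nabla(m)=\frac{m!}{m^m}\,\p/\p q_m$. Suppose that every coefficient of $\nabla(m)x(q)$ is a rational function of $m$. For $j\ge0$, let $\nabla_jx$ be the coefficient of $m^j$ in its Laurent expansion at $m=0$. The $\nabla_j$ are derivations. In $\nabla(m)z_{d,r}$ the factor $\binom{n+r-3}dK^{n+r-3-d}$ is replaced by $\binom{n+r-2}d(K+m)^{n+r-2-d}$, and a term with $n=0$ appears. Hence
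$$\nabla_jz_{d,r}=\binom{d+j}j z_{d+j,r+1}+{\rm const}.$$
Consequently $\nabla_j\cA\subset\cA$, and $\nabla_jH_g\in\cA$ for all $g\ge0$.

\subsection{Double Hurwitz numbers}

Let $\cZ=\exp\sum_g\hbar^{2g-2}H^{(g)}(p_1+1,p_2,\dots;q)$. For a partition $\lambda$, put $\p_\lambda=\prod_i\p/\p p_{\lambda_i}$ and $y_\lambda=(\p_\lambda\cZ/\cZ)|_{p=0}$. We claim that $y_\lambda\in\cA((\hbar))$.

Let $W$ be the operator with $Ws_\mu(p)=w(\mu)s_\mu(p)$, and let $\varsigma(z)=2\sinh(z/2)$. By~\eqref{Frob}, the operator $m\,\p/\p q_m$ acts on $e^H$ as $e^{\beta W}p_me^{-\beta W}$. By the standard vertex operator formula (see~\cite{OP,MJD}), the latter is the coefficient of $\eta^m$ in
$$\frac1{\varsigma(m\beta)}\exp\Bigl(\sum_{k\ge1}\frac{\varsigma(km\beta)}k\,p_k\eta^k\Bigr)\exp\Bigl(\sum_{k\ge1}\varsigma(km\beta)\,\eta^{-k}\frac\p{\p p_k}\Bigr).$$
To pass from $e^H$ to $\cZ$, substitute $\beta=\hbar$, $p_k\mapsto(p_k+\delta_{k,1})/\hbar$ and $q_k\mapsto q_k/\hbar$. With $S=\varsigma(m\hbar)/(m\hbar)$ we obtain
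\begin{equation}\label{vertex}
\nabla(m)\cZ=\hbar^{-2}\sum_{k\in\Z}\frac{m!}{(m+k)!}\,m^{k-2}S^{m+k-1}\,\Gamma_k\cZ,
\end{equation}
where
$$\sum_{k\in\Z}\Gamma_k\eta^{-k}=\exp\Bigl(\sum_{k\ge1}\frac{\varsigma(km\hbar)}{k\hbar}\,p_k\eta^k\Bigr)\exp\Bigl(\sum_{k\ge1}\hbar\,\varsigma(km\hbar)\,\eta^{-k}\frac\p{\p p_k}\Bigr).$$
Here $m!/(m+k)!$ is read as a rational function of $m$; it vanishes at the positive integers $m<-k$.

Apply $\p_\lambda$ to~\eqref{vertex}, set $p=0$ and divide by $\cZ$. The $k$th term becomes a combination of the $y_{\lambda'}$ with $|\lambda'|=|\lambda|+k$. A monomial $q_\kappa$ occurs in $y_{\lambda'}$ only if $|\lambda'|\le K$. So the coefficient of any monomial in $q$ and $\hbar$ is a finite sum, and is rational in $m$. We may therefore expand the identity at $m=0$. For $k\ge1$ we have $\Gamma_k=km\hbar^2\,\p/\p p_k+O(m^2)$. For $j\ge1$, the coefficient of $m^{j-1}$ thus reads
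$$\nabla_{j-1}y_\lambda+y_\lambda\sum_g\hbar^{2g-2}\,\nabla_{j-1}H_g=\frac{y_{\lambda\cup(j)}}{(j-1)!}+\cdots,$$
where the dots stand for a finite $\Q((\hbar))$-linear combination of the $y_{\lambda'}$ with $|\lambda'|<|\lambda|+j$. The claim follows by induction on the size of the partition, starting from $y_\emptyset=1$.

For a nonempty partition $\lambda$, the series $\sum_g\hbar^{2g-2}x_{g,\lambda,0}=\p_\lambda\log\cZ|_{p=0}$ is a polynomial in the $y_{\lambda'}$. Hence $x_{g,\lambda,0}\in\cA$.

\subsection{Descendants}

We use induction on the \emph{complexity} $|\nu|+\#\{i:\lambda_i=0\}$. Complexity $0$ has just been treated.

The coefficient of a monomial in $t$ in $\Psi=[X-U]_1$ is a polynomial in $q$, because $N-|\nu|=1$ bounds both $g$ and $K$. The equation of Theorem~\ref{Thm:rec} respects the genus of the glued curve, which is at least the genus of each piece. Taking a fixed genus and a fixed monomial in $t$ therefore gives a polynomial relation among the $x_{g,\lambda,\nu}$ with nonempty $\lambda$.

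If some point is free, use the relation with $a=0$ and solve it for the term coming from $\p X/\p t_{0,j}$. Otherwise some point has $\lambda_i=a\ge1$ and $\nu_i=j+1\ge1$, and we solve for the term coming from $a\,\p X/\p t_{a,j+1}$. In both cases all the other series in the relation have smaller complexity. This completes the proof of Theorem~\ref{Thm:alg}.\qed

\end{document}
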